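\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand\reals{\mathbb{R}}
\newcommand\CR{{\mathcal{R}^\infty}}
\newcommand\CJ{{J^\infty(\reals^2,\reals)}}
\newcommand\CA{\mathcal{A}}
\newcommand\CB{\mathcal{B}}
\newcommand\CE{{\mathcal{E}}}
\newcommand\CS{{\mathcal{S}}}
\newcommand\CV{\mathcal{V}}
\newcommand\Eop{\mathbf{E}}
\newcommand\Fr{\mathbf{F}}

\title[Variational operators and the cohomology of $u_t=K$]{Variational Operators and the Cohomology of Scalar Evolution Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fels and Ya\c{s}ar proved that the variational operators of a scalar evolution equation $u_t=K$ of odd order $n\geq 3$ form a space isomorphic to the cohomology $H^{1,2}(\CR)$ of the equation. We give a short, self-contained proof, including the explicit formula for the isomorphism. The only step that is not formal reduces to the fact that $z_1+z_2+z_3$ does not divide $z_1^n+z_2^n+z_3^n$. The same argument identifies variational operators with the symplectic operators for which the equation is Hamiltonian, and shows that $H^{1,s}(\CR)=0$ for $s\geq 3$.
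\end{abstract}

\maketitle

\section{Introduction}

A differential equation $\Delta=0$ which is not in Euler-Lagrange form may acquire that form when it is multiplied by a suitable function. Deciding when this happens is the multiplier problem of the calculus of variations \cite{Douglas,AT}. Fels and Ya\c{s}ar \cite{FY} allow a differential operator in place of the function. For an evolution equation
$$
\Delta=u_t-K(t,x,u,u_1,\ldots,u_n),\qquad u_i=D_x^iu,
$$
they call $\CE=r_i(t,x,u,u_1,\ldots)D_x^i$ (a finite sum over $i$) a \emph{variational operator} if
\begin{equation}
\CE(\Delta)=\Eop(L)
\label{VO}
\end{equation}
for some smooth function $L$ on $\CJ$, where $\Eop$ is the Euler-Lagrange operator. For instance, $D_x$ is a variational operator for the potential KdV equation, since
$$
D_x\left(u_t-u_{xxx}-\tfrac12u_x^2\right)=\Eop\left(-\tfrac12u_xu_t-\tfrac12u_{xx}^2+\tfrac16u_x^3\right).
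$$

The main theorem of \cite{FY} describes all solutions $\CE$ of \eqref{VO} by means of the variational bicomplex of the equation manifold $\CR$, and the purpose of this article is to give a short proof of it. Section \ref{prelim} fixes the notation, Section \ref{canon} contains the algebraic part of the argument, and Section \ref{varop} completes the proof.

We write $K_j=\partial K/\partial u_j$, and say that the equation has \emph{order $n$} if $K_n$ is non-zero on a dense set. This includes the usual case in which $K_n$ vanishes nowhere. Example \ref{degenerate} shows that the theorem would be false if order $n$ meant only that $K_n$ is non-zero somewhere.

\begin{Theorem}[{\cite[Theorem 1.1]{FY}}]\label{main}
Let $\Delta=u_t-K$ have order $n=2m+1$, $m\geq1$. To an operator $\CE=r_iD_x^i$ associate the forms $\epsilon=-\frac12r_i\theta^i$ and
\begin{equation}
\omega_\CE=dx\wedge\theta^0\wedge\epsilon-dt\wedge\sum_{j=1}^{n}\sum_{a=1}^{j}(-X)^{a-1}(K_j\epsilon)\wedge\theta^{j-a},
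\label{omega}
\end{equation}
where $X$ is the total $x$ derivative and the $\theta^i$ are the contact forms on $\CR$.
\begin{enumerate}
\item $\CE$ is a variational operator for $\Delta$ exactly when $\CE$ is skew-adjoint and $d_H\omega_\CE=0$.
\item The map $\Phi(\CE)=[\omega_\CE]$ is an isomorphism from the vector space $\CV_{op}(\Delta)$ of variational operators onto $H^{1,2}(\CR)$.
\end{enumerate}
\end{Theorem}

The proof is a cycle of implications which passes through the symplectic Hamiltonian formulation of $u_t=K$. It therefore also gives the two companion theorems of \cite{FY}. The definitions are recalled in Section \ref{sympl}.

\begin{Theorem}[{\cite[Theorems 1.2 and 1.3]{FY}}]\label{second}
Let $\Delta=u_t-K$ have order $n\geq2$. The variational operators for $\Delta$ are precisely the symplectic operators for which $u_t=K$ is Hamiltonian, and $\Phi$ maps the space of these operators isomorphically onto $H^{1,2}(\CR)$.
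\end{Theorem}

The proof of Theorem \ref{main} in \cite[Sections 3--5]{FY} lifts a cohomology class to $\CJ$ and applies the horizontal homotopy operator, as in \cite{AK}, to obtain a characteristic form annihilated by the adjoint linearization. It then proves $H^{1,3}(\CR)=0$ by a case analysis of coefficients, derives two further normal forms, descends through the bicomplex to a Lagrangian on $\CR$, and lifts that Lagrangian back to $\CJ$. Descent and lifting arguments for general equations are given in \cite{Khavkine}, which builds on \cite{BHL}, and in \cite{Druzhkov}.

A second proof can be assembled from the literature on the $\mathcal C$-spectral sequence, and it is the closest to ours. Vinogradov's two-line theorem \cite{Vinogradov} describes $H^{1,s}(\CR)$ by multilinear operators in the kernel of the adjoint linearization; for evolution equations see also \cite{Khorkova}. A comparison of symbols shows that this kernel is zero for $s\geq3$, see Gessler \cite{Gessler}, \cite[Theorem 3.5]{Verbovetsky} and \cite[Example 7.1]{KV}. From this Kersten, Krasil'shchik and Verbovetsky \cite{KKV} deduced that invariant functional $2$-forms are automatically symplectic. Finally, a symplectic operator has a potential \cite{Dorfman}, which gives a Lagrangian linear in $u_t$; the time independent computation appears in \cite[Section 7.2]{FY} and \cite[Section 1.1]{VV}.

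We take three ideas from these works: comparing symbols, deducing closedness from invariance, and the form of the Lagrangian. Our encoding of forms by polynomials is the alternating version of the symbolic method of Gel'fand and Dikii \cite{GD}. The simplification is to take symbols directly in the equation $d_H\omega=0$, for a representative of least degree, instead of first passing to a characteristic. This removes the two-line theorem and the horizontal homotopy operator from the argument, and no differential form is ever lifted to $\CJ$. Beyond the definition of the bicomplex, we quote only the homotopy formula of the Poincar\'e lemma and the two classical identities \eqref{classical}.

\section{Preliminaries}\label{prelim}

Throughout, $u_t=K$ has order $n\geq2$, and $\CA$ denotes the algebra of smooth functions of $t$, $x$ and finitely many of $u_0=u,u_1,u_2,\ldots$. General references are \cite{Anderson,Olver}.

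\subsection{Total Differential Operators on $\CJ$}

Put $u_{a,i}=D_t^aD_x^iu$. The formal adjoint of $fD_t^aD_x^i$ is $(-D_t)^a(-D_x)^i\circ f$. The Fr\'echet derivative and the Euler-Lagrange expression of a function $f$ on $\CJ$ are
$$
\Fr_f=\sum_{a,i}\frac{\partial f}{\partial u_{a,i}}D_t^aD_x^i,\qquad \Eop(f)=\Fr_f^*(1).
$$
We use the product rule and the necessity of the Helmholtz condition \cite[(5.80) and Theorem 5.92]{Olver}: for all functions $f,g$ on $\CJ$,
\begin{equation}
\Eop(fg)=\Fr_f^*(g)+\Fr_g^*(f),\qquad \Fr_{\Eop(f)}^*=\Fr_{\Eop(f)}.
\label{classical}
\end{equation}
The letters $\CE$ and $\CS$ always denote operators $r_iD_x^i$ with $r_i\in\CA$. If $f\in\CA$, then $\Fr_f$ is of this type.

\subsection{The Variational Bicomplex on $\CR$}

The infinite prolongation $\CR\subset\CJ$ of $\Delta=0$ has coordinates $(t,x,u_0,u_1,\ldots)$, so that $C^\infty(\CR)=\CA$. The vector fields $D_x$ and $D_t$ are tangent to $\CR$, where they restrict to
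$$
X=\partial_x+\sum_i u_{i+1}\partial_{u_i},\qquad T=\partial_t+\sum_i X^i(K)\partial_{u_i}.
$$
The contact forms are $\theta^i=du_i-X^i(K)\,dt-u_{i+1}\,dx$, and $\Omega^{0,s}$ is the $\CA$-module spanned by their $s$-fold wedge products. The vertical differential is determined by $d_Vf=(\partial f/\partial u_i)\theta^i$ and $d_V\theta^i=0$. Acting by Lie differentiation, $X$ and $T$ are derivations of $\Omega^{0,*}$ which commute with each other and with $d_V$, and
\begin{equation}
X\theta^i=\theta^{i+1},\qquad T\theta^i=X^i(K_j\theta^j).
\label{structure}
\end{equation}
An operator $\CE$ acts on forms with $X$ in place of $D_x$. Thus $d_Vf=\Fr_f\theta^0$ and $T\theta^0=\Fr_K\theta^0$.

A form of type $(1,s)$ is a form $dx\wedge\alpha-dt\wedge\beta$ with $\alpha,\beta\in\Omega^{0,s}$, and we call $\alpha$ its \emph{density}. For $\xi,\alpha,\beta\in\Omega^{0,s}$ the horizontal differential is
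\begin{equation}
\begin{aligned}
d_H\xi&=dx\wedge X\xi+dt\wedge T\xi,\\
d_H(dx\wedge\alpha-dt\wedge\beta)&=dt\wedge dx\wedge(T\alpha+X\beta).
\end{aligned}
\label{dH}
\end{equation}
The space $H^{1,s}(\CR)$ consists of the $d_H$ closed forms of type $(1,s)$ modulo $d_H\Omega^{0,s}$.

\subsection{Forms Modulo Total Derivatives}

For $\mu,\nu\in\Omega^{0,s}$ write $\mu\equiv\nu$ if $\mu-\nu\in X\Omega^{0,s}$. Both $T$ and $d_V$ preserve this relation. For $\CE=r_jD_x^j$ and $\mu,\nu\in\Omega^{0,*}$, integration by parts is the identity
\begin{equation}
\mu\wedge\CE\nu-\CE^*\mu\wedge\nu=X\Big(\sum_{j\geq1}\sum_{a=1}^j(-X)^{a-1}(r_j\mu)\wedge X^{j-a}\nu\Big).
\label{parts}
\end{equation}
To check it, fix $j$ and put $c_a=(-X)^a(r_j\mu)\wedge X^{j-a}\nu$. Then $X$ maps the $a$th summand to $c_{a-1}-c_a$, and these terms add up to $c_0-c_j$.

The following form of the Poincar\'e lemma is standard.

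\begin{Lemma}\label{poincare}
If $\mu\in\Omega^{0,s}$, $s\geq1$, and $d_V\mu\equiv0$, then $\mu\equiv d_V\nu$ for some $\nu\in\Omega^{0,s-1}$.
\end{Lemma}

\begin{proof}
Let $m_\lambda$ be the substitution $u_i\mapsto\lambda u_i$, $\theta^i\mapsto\lambda\theta^i$, and let $\iota$ be the $\CA$-linear anti-derivation with $\iota\theta^i=u_i$. Both commute with $X$, and hence so does $h=\int_0^1\lambda^{-1}\iota\, m_\lambda\,d\lambda$. Since $d_V$ is the exterior derivative in the $u_i$ with $t,x$ as parameters, the usual homotopy formula reads $\mu=d_Vh\mu+hd_V\mu$. If $d_V\mu=X\xi$, then $\mu=d_Vh\mu+Xh\xi$.
\end{proof}

\section{Canonical Forms and $H^{1,s}(\CR)$}\label{canon}

Fix $s\geq1$. The assignment
\begin{equation}
\theta^{i_1}\wedge\cdots\wedge\theta^{i_s}\ \longmapsto\ \sum_{\pi\in S_s}\operatorname{sgn}(\pi)\,z_{\pi(1)}^{i_1}\cdots z_{\pi(s)}^{i_s}
\label{poly}
\end{equation}
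identifies $\Omega^{0,s}$ with the $\CA$-module of alternating polynomials in $\CA[z_1,\ldots,z_s]$, because for $i_1<\cdots<i_s$ the two sides run through bases. The \emph{degree} of a non-zero form $\mu$ will mean the degree of its polynomial, and the \emph{symbol} $\sigma(\mu)$ is the homogeneous part of that degree. Put $p_j=z_1^j+\cdots+z_s^j$.

\begin{Lemma}\label{symbol}
If $\mu\in\Omega^{0,s}$ is non-zero, then so are $X\mu$ and $T\mu$, and
$$
\sigma(X\mu)=p_1\,\sigma(\mu),\qquad \sigma(T\mu)=K_n\,p_n\,\sigma(\mu).
$$
\end{Lemma}

\begin{proof}
Under \eqref{poly}, the $\CA$-linear derivation $\theta^i\mapsto\theta^{i+j}$ is multiplication by $p_j$. By \eqref{structure}, $X\theta^i=\theta^{i+1}$, while $T\theta^i$ is $K_n\theta^{i+n}$ plus terms of lower degree. Differentiating the coefficients of $\mu$ does not raise its degree. The two formulas follow provided that their right sides are non-zero. This is so because the open subset of $\CR$ on which $\sigma(\mu)$ is a non-zero real polynomial contains a point with $K_n\neq0$.
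\end{proof}

The first consequence is that a cohomology class is determined by its density modulo total derivatives.

\begin{Lemma}\label{density}
If $\omega=dx\wedge\alpha-dt\wedge\beta$ is a $d_H$ closed form of type $(1,s)$, $s\geq1$, then $T\alpha\equiv0$. Moreover $[\omega]=0$ if and only if $\alpha\equiv0$.
\end{Lemma}

\begin{proof}
By \eqref{dH}, $T\alpha=-X\beta$, and the density of $d_H\xi$ is $X\xi$. Conversely, if $\alpha=X\xi$, then $X(\beta+T\xi)=0$. Lemma \ref{symbol} gives $\beta=-T\xi$, so $\omega=d_H\xi$.
\end{proof}

The second consequence is the uniqueness of the familiar canonical forms for $s=1,2$. For any operator $\CE$ let
$$
\alpha_\CE=-\tfrac12\,\theta^0\wedge\CE\theta^0,
$$
which is the density of $\omega_\CE$. By \eqref{parts} we have $\alpha_\CE\equiv-\alpha_{\CE^*}$, and so
\begin{equation}
\alpha_\CE\equiv\alpha_{(\CE-\CE^*)/2}.
\label{skewpart}
\end{equation}

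\begin{Lemma}\label{normal}
Every form in $\Omega^{0,1}$ is congruent to $f\theta^0$ for a unique $f\in\CA$. Every form in $\Omega^{0,2}$ is congruent to $\alpha_\CE$ for a unique skew-adjoint operator $\CE$.
\end{Lemma}

\begin{proof}
Existence follows from $\theta^i\wedge\mu\equiv\theta^0\wedge(-X)^i\mu$ and \eqref{skewpart}. For uniqueness, note that by Lemma \ref{symbol} the symbol of a non-zero form congruent to $0$ is divisible by $p_1$. If $f\neq0$, the symbol $f$ of $f\theta^0$ is not divisible by $z_1$. If $\CE\neq0$ is skew-adjoint with leading term $r_kD_x^k$, then $k$ is odd, and $\sigma(\alpha_\CE)=\frac12r_k(z_1^k-z_2^k)$ is not divisible by $z_1+z_2$.
\end{proof}

The third consequence is the central step of the proof.

\begin{Theorem}\label{key}
Suppose that $s\geq3$, or that $s=2$ and $n$ is even. If $\gamma\in\Omega^{0,s}$ and $T\gamma\equiv0$, then $\gamma\equiv0$.
\end{Theorem}

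\begin{proof}
Suppose $\gamma\not\equiv0$, and replace $\gamma$ by a congruent form of least degree. We still have $T\gamma=X\xi$ for some $\xi$. By Lemma \ref{symbol}, $\xi\neq0$ and
\begin{equation}
K_n\,p_n\,\sigma(\gamma)=p_1\,\sigma(\xi).
\label{top}
\end{equation}
The polynomial $p_n$ does not vanish identically on the hyperplane $\Pi=\{p_1=0\}$ in $\reals^s$. Indeed $p_n(1,1,-2,0,\ldots,0)=2+(-2)^n\neq0$ as $n\geq2$, and $p_n(1,-1)=2$ if $n$ is even. Hence $K_np_n$ is non-zero on a dense subset of $\CR\times\Pi$, and by \eqref{top} and continuity $\sigma(\gamma)$ vanishes on $\CR\times\Pi$.

Division by $p_1$, which is monic in $z_1$, now gives $\sigma(\gamma)=p_1q$ with $q\in\CA[z_1,\ldots,z_s]$. Since $p_1$ is homogeneous, symmetric and not a zero divisor, $q$ is homogeneous and alternating. Thus $q=\sigma(\eta)$ for some $\eta\in\Omega^{0,s}$. Then $\gamma$ and $X\eta$ have the same symbol, so $\gamma-X\eta$ is zero or has smaller degree than $\gamma$. This contradicts the choice of $\gamma$.
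\end{proof}

Together with Lemma \ref{density} this gives the known vanishing results \cite{Gessler,FY}.

\begin{Corollary}
$H^{1,s}(\CR)=0$ for $s\geq3$, and $H^{1,2}(\CR)=0$ if $n$ is even.
\end{Corollary}

\section{Variational Operators and $H^{1,2}(\CR)$}\label{varop}

In the next theorem the order $n\geq2$ may have either parity, $\omega_\CE$ is defined by \eqref{omega}, and $P_t$ is the partial derivative $\partial P/\partial t$.

\begin{Theorem}\label{cycle}
The following conditions on $\CE=r_iD_x^i$ are equivalent.
\begin{itemize}
\item[(a)] $\CE$ is a variational operator for $\Delta$.
\item[(b)] $\CE^*=-\CE$ and $d_H\omega_\CE=0$.
\item[(c)] $\CE^*=-\CE$ and $T\alpha_\CE\equiv0$.
\item[(d)] $\CE^*=-\CE$, $T\alpha_\CE\equiv0$ and $d_V\alpha_\CE\equiv0$.
\item[(e)] There are $P,H\in\CA$ with $\CE=\frac12(\Fr_P-\Fr_P^*)$ and $\frac12P_t+\CE(K)=\Eop(H)$.
\end{itemize}
When they hold, \eqref{VO} is satisfied by $L=-\frac12Pu_t-H$.
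\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b). The Fr\'echet derivative of $\CE(\Delta)$ is $\CE\circ(D_t-\Fr_K)+\CB$, where $\CB=\sum_iD_x^i(\Delta)\,\Fr_{r_i}$. By \eqref{classical} it is self-adjoint, that is,
\begin{equation}
\CE\circ(D_t-\Fr_K)+(D_t+\Fr_K^*)\circ\CE^*=\CB^*-\CB.
\label{helm}
\end{equation}
With all coefficients written on the left, the terms containing $D_t$ give $(\CE+\CE^*)\circ D_t=0$. Hence $\CE^*=-\CE$.

The coefficients of $\CB$ and $\CB^*$ are combinations of the $D_x^i(\Delta)$, so they vanish on $\CR$. Restrict \eqref{helm} to $\CR$ and apply it to $\theta^0$. Since $(T-\Fr_K)\theta^0=0$ and $\CE^*\theta^0=2\epsilon$, we obtain $T\epsilon+\Fr_K^*\epsilon=0$. If $\beta$ is the double sum in \eqref{omega}, then \eqref{parts} gives $X\beta=\epsilon\wedge T\theta^0-\Fr_K^*\epsilon\wedge\theta^0$. Therefore
$$
T(\theta^0\wedge\epsilon)+X\beta=\theta^0\wedge(T\epsilon+\Fr_K^*\epsilon)=0,
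$$
and $d_H\omega_\CE=0$ by \eqref{dH}.

\smallskip
(b)$\Rightarrow$(c). This is the first statement of Lemma \ref{density}.

\smallskip
(c)$\Rightarrow$(d). We have $Td_V\alpha_\CE=d_VT\alpha_\CE\equiv0$, so $d_V\alpha_\CE\equiv0$ by Theorem \ref{key} with $s=3$.

\smallskip
(d)$\Rightarrow$(e). By Lemmas \ref{poincare} and \ref{normal}, $\alpha_\CE\equiv d_V\psi$ with $\psi=\frac12P\theta^0$ and $P\in\CA$. Since $d_V\psi=\alpha_{\Fr_P}$, equation \eqref{skewpart} and the uniqueness in Lemma \ref{normal} give $\CE=\frac12(\Fr_P-\Fr_P^*)$.

Next, $d_VT\psi\equiv T\alpha_\CE\equiv0$, so by Lemma \ref{poincare} there is $g\in\CA$ with $T\psi\equiv d_Vg$. On the other hand, $T(P)=P_t+\Fr_P(K)$ and
$$
P\,T\theta^0=d_V(PK)-K\,\Fr_P\theta^0\equiv d_V(PK)-\Fr_P^*(K)\,\theta^0,
$$
so that $T\psi\equiv\left(\frac12P_t+\CE(K)\right)\theta^0+\frac12d_V(PK)$. With $H=g-\frac12PK$ we get
$$
\left(\tfrac12P_t+\CE(K)\right)\theta^0\equiv d_VH=\Fr_H\theta^0\equiv\Eop(H)\,\theta^0,
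$$
and the two coefficients of $\theta^0$ are equal by Lemma \ref{normal}.

\smallskip
(e)$\Rightarrow$(a). By \eqref{classical} and $D_tP=P_t+\Fr_P(u_t)$,
$$
\Eop(Pu_t)=\Fr_P^*(u_t)-D_tP=-2\CE(u_t)-P_t.
$$
Hence $\Eop(-\frac12Pu_t-H)=\CE(u_t)+\frac12P_t-\Eop(H)=\CE(u_t-K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is the equivalence of (a) and (b). In particular $\Phi$ is well defined, and it is linear by \eqref{omega}.

If $\Phi(\CE)=0$, then $\alpha_\CE\equiv0$ by Lemma \ref{density}. As $\CE$ is skew-adjoint, Lemma \ref{normal} gives $\CE=0$. Thus $\Phi$ is injective.

Let $\omega$ be a $d_H$ closed form of type $(1,2)$ with density $\alpha$. By Lemma \ref{normal}, $\alpha\equiv\alpha_\CE$ for a skew-adjoint $\CE$, and $T\alpha_\CE\equiv T\alpha\equiv0$. So $\CE$ satisfies (c), and therefore (a) and (b). The closed form $\omega-\omega_\CE$ has density congruent to $0$, and Lemma \ref{density} gives $[\omega]=\Phi(\CE)$. Thus $\Phi$ is surjective.
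\end{proof}

\section{Variational and Symplectic Operators}\label{sympl}

Symplectic operators are defined in \cite[Section 6]{FY} through functional forms on $J^\infty(\reals,\reals)$ depending on the parameter $t$. In the coordinates $(t,x,u_0,u_1,\ldots)$, a functional $s$-form is a form $dx\wedge\mu$, $\mu\in\Omega^{0,s}$, taken modulo $dt$ and modulo total $x$ derivatives. It is therefore the same thing as the congruence class of $\mu$. The differential on functional forms is induced, up to sign, by $d_V$, and the Lie derivative along the evolution is induced by $T$.

In this notation a skew-adjoint operator $\CS$ is \emph{symplectic} if $d_V(\theta^0\wedge\CS\theta^0)\equiv0$, and $u_t=K$ is \emph{Hamiltonian} for $\CS$ if in addition $T(\theta^0\wedge\CS\theta^0)\equiv0$. We admit $\CS=0$ in order to have a vector space. In terms of a symplectic potential $P$ and a Hamiltonian $H$, the same notions are expressed in \cite{FY} by
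\begin{equation}
\CS=\tfrac12(\Fr_P-\Fr_P^*),\qquad \tfrac12P_t+\CS(K)=\Eop(H).
\label{potential}
\end{equation}
When $P_t=0$ the second equation is the usual condition $\CS(K)=\Eop(H)$ of \cite{Dorfman}.

\begin{proof}[Proof of Theorem \ref{second}]
The definition just given is condition (d) of Theorem \ref{cycle}, and \eqref{potential} is condition (e). Each is equivalent to (a). The proof above that $\Phi$ is an isomorphism did not use the parity of $n$, so it gives the last assertion.
\end{proof}

\section{Examples}

\begin{Example}
None of our arguments changes if $(t,x)$ is confined to an open subset of $\reals^2$. Consider, for $t>0$, the potential cylindrical KdV equation
$$
u_t=u_{xxx}+\tfrac12u_x^2-\frac{u}{2t},
$$
which is studied in \cite{FY}. For $P=tu_x$ we have $\CE=\frac12(\Fr_P-\Fr_P^*)=tD_x$ and
$$
\tfrac12P_t+\CE(K)=t(u_{xxxx}+u_xu_{xx})=\Eop\left(\tfrac12tu_{xx}^2-\tfrac16tu_x^3\right).
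$$
By Theorem \ref{cycle}, $tD_x$ is a variational operator with $L=-\frac12tu_xu_t-\frac12tu_{xx}^2+\frac16tu_x^3$. The corresponding non-zero class in $H^{1,2}(\CR)$ is represented by
$$
\omega_\CE=-\tfrac12t\left(dx\wedge\theta^0\wedge\theta^1+dt\wedge\left(u_x\,\theta^0\wedge\theta^1+\theta^0\wedge\theta^3-2\,\theta^1\wedge\theta^2\right)\right).
$$
\end{Example}

\begin{Example}\label{degenerate}
Theorem \ref{main} can fail if $K_n$ vanishes on an open set. Let $K=\chi(x)u_{xxx}$, where $\chi$ is smooth, vanishes on an open interval $I$, and is not identically zero. Choose a non-zero smooth function $b(x)$ with compact support in $I$, and let
$$
\CE=2bu_{xx}D_x+D_x(bu_{xx}).
$$
This operator is skew-adjoint. We have $K_j\epsilon=0$ for all $j$, and $T\alpha_\CE=0$ because $T=\partial_t$ over $I$. Hence $d_H\omega_\CE=0$. However
$$
\CE(\Delta)=2bu_{xx}u_{tx}+(bu_{xxx}+b'u_{xx})u_t
$$
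has a Fr\'echet derivative of order three with principal part $bu_tD_x^3$, and this part changes sign under the adjoint. By \eqref{classical}, $\CE$ is not a variational operator.
\end{Example}

\section{Conclusions}

For a scalar evolution equation of order $n\geq2$, variational operators, Hamiltonian symplectic structures and classes in $H^{1,2}(\CR)$ are three descriptions of the kernel of $T$ on $\Omega^{0,2}/X\Omega^{0,2}$. The order of the equation is needed only in the implication (c)$\Rightarrow$(d) of Theorem \ref{cycle}, where it enters through the fact that $p_1$ does not divide $p_n$ in three variables. The applications in \cite{FY} to first order operators and to bi-Hamiltonian equations are separate computations, and we have not revisited them.

\end{document}
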